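\documentclass[onecolumn,amsmath,amssymb,prl,aps,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Diffusive ordering time of a damped isotropic ferromagnetic superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that domains in an isotropic ferromagnetic spin-1 condensate grow as $t^{1/2}$ while its $\mathbb{Z}_2$ vortices annihilate. We prove this exponent, in its finite-size form, for the damped spin-1 Gross-Pitaevskii equation with weak noise. A disc of radius $R$ with an ordered boundary reaches uniform magnetic and gauge order within a time $R^{2+o(1)}$, starting from any state whose energy is polynomial in $R$. This includes the polar state and vortex gases of finite density. Conversely, a pair of $\mathbb{Z}_2$ vortices can survive for a time $R^{2-o(1)}$, so that $z=2$. The result holds for every positive damping rate and every stable ferromagnetic coupling, and uses no scaling hypothesis or hydrodynamic approximation. It persists at non-zero quadratic Zeeman energy for sizes up to the anisotropy length, to within an arbitrarily small power.
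\end{abstract}

\maketitle

A system quenched into an ordered phase does not order everywhere at once. It first breaks into domains, whose size typically grows as $L(t)\sim t^{1/z}$ as defects and textures are eliminated~\cite{Bray}. The exponent $z$ is usually fitted to data or deduced from an assumed scaling form of the correlations~\cite{BR}. Rigorous energy methods limit how fast coarsening can be, but do not show that it takes place~\cite{KO}. A finite-size formulation that captures both directions goes back to Lifshitz~\cite{Lifshitz}: a region of size $R$ with an ordered boundary should become ordered, whatever it contains, in a time $R^z$. The law $z=2$ is a theorem for the planar Ising model at zero temperature~\cite{LST}, while at low positive temperature a polynomial bound was obtained only recently~\cite{GG}. Such proofs use monotonicity of the dynamics, which has no counterpart for a spinor field.

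Spinor condensates provide a setting for coarsening with continuous, non-Abelian symmetry. Williamson and Blakie~\cite{WB} simulated a quench of a ferromagnetic spin-1 condensate into its SO(3) phase and found $z=2$ for magnetic and gauge order, both with and without damping. They also identified the length $L_c$ at which a small quadratic Zeeman energy ends the isotropic regime. An experiment with $^7$Li later measured $1/z=0.43(3)$, with matched simulations giving $0.40(1)$, and attributed the deficit to finite size~\cite{Huh}. Theories of non-thermal fixed points obtain $1/z=1/2$ from kinetic equations and a scaling ansatz~\cite{Orioli,Mikheev}. To our knowledge, the exponent has not been derived from the spin-1 field equation itself.

More is known for a U(1) field. Dilation (Pohozaev) identities show that the Ginzburg-Landau heat flow eventually loses all its vortices when the field is uniform at infinity or on the boundary~\cite{BCPS,Chen}. Serfaty bounded the energy in terms of its dissipation rate in order to follow vortex collisions~\cite{Serfaty}. That work and the dissipative vortex motion laws of Refs.~\cite{Miot,KS} concern energies no larger than a power of $\ln R$, whereas a quench deposits an energy of order $R^2$. An SO(3) field also supports smooth stationary textures that feel no dilation force, so the rate of ordering depends on more than the vortices.

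In this letter we prove the Lifshitz law with $z=2$ for the damped spin-1 condensate. We show that the dissipation rate controls the energy in vortex cores. All remaining energy can be assigned to smooth textures, and we show that weak noise destabilizes each of these on essentially its own diffusive time scale. Together these facts make the total energy decay on the time scale $R^{2+o(1)}$. The proof requires damping, noise and an ordered boundary, and does not cover the undamped periodic system.

\paragraph{System.}
We take a planar spin-1 condensate~\cite{Ho,Ohmi} with atomic mass $M$, density $n_0$, and density and spin couplings satisfying $g_n>-g_s>0$. We measure energy per atom in $q_0=2|g_s|n_0$, length in $\xi_s=\hbar/\sqrt{Mq_0}$, time in $2\hbar/q_0$ and the field in $\sqrt{n_0}$. In the Cartesian basis $\psi\in\mathbb{C}^3\cong\mathbb{R}^6$, and the spin density obeys $|\bm F|^2=|\psi|^4-|\psi\cdot\psi|^2$. At chemical potential $(g_n+g_s)n_0$ the energy is $E+q\int|f_z\psi|^2$ up to a constant, where $q$ is the quadratic Zeeman energy, $f_z$ is a spin matrix, and
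\begin{equation}
E=\int_\Omega\Big[\tfrac12|\nabla\psi|^2+W(\psi)\Big],\qquad
W=\frac a4(|\psi|^2-1)^2+\frac14|\psi\cdot\psi|^2,\qquad a=\frac{g_n}{|g_s|}-1>0 .
\end{equation}
The zeros of $W$ form the manifold $\mathcal M=\{O\psi_*:O\in\mathrm{SO}(3)\}$, where $\psi_*=(\bm e_1+i\bm e_2)/\sqrt2$ and $\bm e_1,\bm e_2,\bm e_3$ is any oriented orthonormal frame. The domain $\Omega$ is the disc $|x|<R$, with $\psi=\psi_*$ on its boundary. The field evolves by the damped Gross-Pitaevskii equation (cf.~\cite{BB})
\begin{equation}\label{gpe}
d\psi=-(\gamma+i)\big[G(\psi)+2qf_z^2\psi\big]dt+\sigma\,d\Xi,\qquad
G(\psi)=-\Delta\psi+W'(\psi),
\end{equation}
where $W'=a(|\psi|^2-1)\psi+(\psi\cdot\psi)\psi^*$ is the real gradient and $\gamma>0$. The noise $\Xi$ is a standard Brownian motion in the range of $P$, the projector onto Dirichlet modes with $-\Delta\le1$. As a cubic parabolic equation in two dimensions with smooth additive noise, Eq.~\eqref{gpe} is locally well posed in $H^1$, and Eq.~\eqref{balance} below makes solutions global.

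We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the real $L^2$ inner product and norm, $\langle\cdot\rangle$ for the noise average, and $D=\|G(\psi)\|^2$. Balls $B(x,r)$ are centred in $\Omega$ and intersected with it, and $E(B)$ is the energy in $B$. Constants $c,C>0$ are independent of $R$, $q$, $\sigma$ and the state.

The potential has the form $W=|g|^2/2$, where $g:\mathbb{R}^6\to\mathbb{R}^3$ is quadratic and has rank three on $\mathcal M$. In a small rotation invariant neighbourhood $U$ of $\mathcal M$, the quantities $|g|$, $|W'|$ and the distance to $\mathcal M$ are therefore comparable, and $W''\ge-C|g|$. Each point of $U$ is uniquely $O(\psi_*+\nu)$ with $\nu$ small and in the normal space $\mathcal N=\mathbb{R}\psi_*\oplus\mathbb{C}\psi_*^*$. We call $O$ its frame. Substitution shows that
\begin{equation}\label{normal}
W'(\psi_*+\nu)\in\mathcal N\qquad(\nu\in\mathcal N).
\end{equation}
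Besides standard Sobolev, elliptic and parabolic estimates, we use a Brezis-Gallouet type inequality~\cite{BG}. On a ball of unit size, for any fixed $p$,
\begin{equation}\label{log}
\|y\|_\infty\le C_p\ln R\,\|y\|_{H^1}+R^{-p}\|y\|_{C^{1/2}} .
\end{equation}
This follows by applying the Poincar\'e inequality to averages over dyadic balls down to radius $R^{-2p}$.

\paragraph{Coarsening dynamics.}
Our main result is the following.

\medskip\noindent\textbf{Theorem.}
\emph{Fix $a,\gamma>0$, $0<\varepsilon<1$ and $K\ge10$. Let $R$ be sufficiently large, $R^{-K}\le\sigma\le R^{-10}$ and $|q|\le R^{-2-\varepsilon}$.}

\emph{(i) Every initial state with $E\le R^K$ satisfies}
\begin{equation}\label{main}
\langle E(t)\rangle\le R^{-\varepsilon},\qquad
\Big\langle\sup_{x\in\Omega}|\psi(x,t)-\psi_*|\Big\rangle\le R^{-\varepsilon/3}
\qquad\text{for all }t\ge R^{2+\varepsilon}.
\end{equation}

\emph{(ii) There is an initial state with $E\le C\ln R$ which, at any time $t=o(R^2/\ln^2R)$, still contains a $\mathbb{Z}_2$ vortex and has $\sup_x|\psi-\psi_*|\ge1$, with probability tending to one.}
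\medskip

Let $t_R$ be the time after which $\langle\sup_x|\psi-\psi_*|\rangle\le1/2$ for all the initial states in (i). At $q=0$ we may take $\varepsilon$ arbitrarily small, so
\begin{equation}
z\equiv\lim_{R\to\infty}\frac{\ln t_R}{\ln R}=2 .
\end{equation}
Equivalently, the size of a region that is guaranteed to have ordered by time $t$ is $t^{1/2+o(1)}$. Equation~\eqref{main} controls the whole spinor at every point. It therefore gives magnetic and gauge order together, and excludes even tightly bound vortices with probability tending to one. It applies in particular to a polar condensate joined to $\psi_*$ across a boundary layer of unit width.

Both parts use the energy balance. In the It\^o formula for $E$, the Zeeman term contributes at most $\gamma D/2+Cq^2(R^2+E)$. The noise contributes at most $C\sigma^2R^2(1+E)$, since $P$ contains $O(R^2)$ modes, each bounded in $L^4$, and $|W''|\le C(1+|g|)$. Hence
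\begin{equation}\label{balance}
\frac{d}{dt}\langle E\rangle\le-\frac\gamma2\langle D\rangle+CR^{-2-2\varepsilon}\big(1+\langle E\rangle\big).
\end{equation}
The main task is to bound $E$ by $R^{2+o(1)}$ times the dissipation rate, which we achieve in Eq.~\eqref{key}.

\paragraph{$\mathbb{Z}_2$ vortices.}
A loop encloses a $\mathbb{Z}_2$ vortex if $\psi$ maps it to a non-contractible loop in $U$. To prove (ii), put $x_\pm=(\pm R/2,0)$. Let $\vartheta$ be a fixed angle-valued function of $x/R$, smooth away from $x_\pm$, equal to $\pm\arg(x-x_\pm)$ in $B(x_\pm,R/4)$, and zero near $\partial\Omega$. Rotate $\psi_*$ through $\vartheta$ about a fixed axis and multiply by $\min(1,|x-x_+|,|x-x_-|)$. This state has $E\le C\ln R$. The axis $\bm e_1$ gives spin vortices and the axis $\bm e_3$ gives gauge vortices.

For $t\le R^2$, Eqs.~\eqref{gpe} and \eqref{balance} show that $y=\psi(t)-\psi(0)$ obeys $\langle\|y\|^2\rangle\le Ct\ln R$ and $\langle\|\nabla y\|^2\rangle\le C\ln R$. Averaging the one-dimensional Sobolev inequality over circles gives
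\begin{equation}
\Big\langle\inf_{R/8<r<R/4}\ \sup_{|x-x_+|=r}|y|^2\Big\rangle
\le C\Big\langle\frac{\|y\|\,\|\nabla y\|}{R}+\frac{\|y\|^2}{R^2}\Big\rangle
\le C\frac{\sqrt t\,\ln R}{R}.
\end{equation}
For $t=o(R^2/\ln^2R)$ there is thus, with probability tending to one, a circle on which $\psi(t)$ is uniformly close to the initial loop. That loop is non-contractible, and at $\vartheta=\pi$ it is at distance at least $\sqrt2$ from $\psi_*$. This proves (ii).

In the other direction, vortices force dissipation. Integration by parts gives the Pohozaev identity $-(G,x\cdot\nabla\psi)=2\int W+\frac R2\oint|\partial_n\psi|^2$, as used for U(1) fields in Refs.~\cite{BCPS,Chen,Serfaty}. It implies
\begin{equation}\label{poh}
\int_\Omega W\le R\sqrt{ED/2}.
\end{equation}
This controls the vortex cores, however many there are and however they are arranged. It does not control gradient energy stored in regions where $W$ is small.

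\paragraph{Smooth textures.}
We set
\begin{equation}
\Lambda=R^{\varepsilon/100},\qquad T=\Lambda^{1/4},\qquad\delta=\Lambda^{-20}.
\end{equation}
We will choose a small constant $\kappa$, then a large constant $\ell_0\ge2$, and finally take $R$ large. Given a state $\phi_0$ with $D<\infty$, we call $B(x_0,\Lambda\ell)$ a \emph{cell} of scale $\ell\in[\ell_0,R]$ if
\begin{equation}\label{cell}
E(B(x_0,2\ell))\ge\kappa,\qquad
\sup_{x\in B(x_0,\Lambda\ell)}E(B(x,\ell))\le\kappa,\qquad
\int_{B(x_0,\Lambda\ell)}\big(W+R^2|G|^2\big)\le\delta^2 .
\end{equation}
When studying a cell we measure position from $x_0$ in units of $\ell$ and time in units of $\ell^2$, and write $B_r=B(0,r)$. Then $W$ becomes $\ell^2W$, so that $G(\phi)=-\Delta\phi+\ell^2W'(\phi)$ and $\|G(\phi_0)\|_{L^2(B_\Lambda)}\le\delta$. The energy and $\iint|G|^2$ are unchanged by this rescaling.

We first need a small energy estimate of the type introduced by Struwe~\cite{Struwe}. If $\phi$ has values in $U$ on $B(x,2)$ and its energy there is below a fixed small constant, then
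\begin{equation}\label{reg}
\int_{B(x,1)}\big(|\nabla^2\phi|^2+|\nabla\phi|^4+\ell^4|g|^2\big)\le C\int_{B(x,2)}\big(|G|^2+|\nabla\phi|^2\big).
\end{equation}
To see this, expand $\int\chi^2|G|^2$ with a cutoff $\chi$ and integrate the cross term by parts. There is no boundary term because $W'(\psi_*)=0$. Using $W''\ge-C|g|$ and Young's inequality gives
\[
\int\chi^2\big(|\Delta\phi|^2+\ell^4|g|^2\big)\le C\int\big[\chi^2(|G|^2+|\nabla\phi|^4)+|\nabla\chi|^2|\nabla\phi|^2\big].
\]
As $\Omega$ is convex and $\phi$ is constant on $\partial\Omega$, we may replace $\Delta\phi$ by $\nabla^2\phi$. The embedding $W^{1,1}\subset L^2$, applied to $\chi|\nabla\phi|^2$, bounds the quartic term by $CE(B(x,2))\int_{B(x,2)}(\chi^2|\nabla^2\phi|^2+|\nabla\phi|^2)$. Absorbing it proves Eq.~\eqref{reg}.

In the original units, $\phi_0$ has energy at most $\kappa$ and $\|G\|\le1$ on each ball of radius two in a cell. Elliptic regularity bounds it in $H^2\subset C^{1/2}$ on the concentric unit ball. Since $\int W\le\kappa$ there, it takes values in $U$ for small $\kappa$. Returning to cell units, Eq.~\eqref{reg} shows that
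\begin{equation}\label{b}
b\equiv|\nabla^2\phi_0|+|\nabla\phi_0|^2+\ell^2|g(\phi_0)|\quad\text{obeys}\quad\|b\|_{L^2(B(x,1))}\le C\quad(x\in B_{3\Lambda/4}).
\end{equation}
Let $A=-\Delta+\ell^2W''(\phi_0)$ be the Hessian, with Dirichlet conditions on $\partial\Omega$.

\medskip\noindent\textbf{Lemma 1.}
\emph{There is a constant $C$, independent of $\ell_0$, such that for large $R$ every cell carries a field $V\in H^2\cap H^1_0$, supported in $B_C$, with $\|V\|=1$, $\|V\|_{H^2}+\|AV\|\le C$ and $(V,AV)\le-1/C$.}
\medskip

\emph{Proof.} Otherwise there is a sequence of cells, with $R\to\infty$, for which the claim fails with $C\to\infty$. Along a subsequence the rescaled domains tend to a plane, a half-plane or a disc. By Eq.~\eqref{b}, $\phi_0$ converges locally, up to the boundary, to a map $u$ into $\mathcal M$. The convergence is uniform, strong in $H^1$ and weak in $H^2$. Equation~\eqref{cell} shows that $u$ is not constant. Also $\ell^2W'(\phi_0)$ converges weakly to $\Delta u$, which is therefore normal to $\mathcal M$. Thus $u$ is a harmonic map with uniform local $H^2$ bounds, and so is smooth with bounded gradient.

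We average the second variation over a family of test fields, a device used for spheres and other homogeneous targets in Refs.~\cite{SU,HW}. Write $u=O\psi_*$ and $O^{-1}\partial_jO=\bm\omega_j\times$. The energy density is $\frac14\sum_j\bm\omega_j\cdot I\bm\omega_j$ with $I=\mathrm{diag}(1,1,2)$. Under $O\to O\exp(s\bm\alpha\times)$,
\[
\bm\omega_j\to\bm\omega_j+s\bm\beta_j+\tfrac12s^2\bm\beta_j\times\bm\alpha+O(s^3),\qquad
\bm\beta_j=\partial_j\bm\alpha+\bm\omega_j\times\bm\alpha,
\]
so the second derivative of the energy is
\begin{equation}\label{Q}
Q(\bm\alpha)=\frac12\sum_j\int\big[\bm\beta_j\cdot I\bm\beta_j+I\bm\omega_j\cdot(\bm\beta_j\times\bm\alpha)\big].
\end{equation}
The domain is simply connected, so $O$ lifts to a unit quaternion field. Multiplying the lift on the left by the four basis quaternions gives four fields $(p_0,\bm p)$. They are orthonormal at each point and obey $\partial_j\bm p=\frac12(p_0\bm\omega_j+\bm p\times\bm\omega_j)$. We choose $\bm\alpha=\chi\,(p_1,p_2,\frac32p_3)$, with $\chi$ a scalar function.

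For $\chi=1$, the sum of the bracket in Eq.~\eqref{Q} over the four fields is the trace of a quadratic form in $(p_0,\bm p)$. Its diagonal entries are
\[
\begin{array}{c|cccc|c}
(p_0,\bm p)&(1,0)&(0,\bm e_1)&(0,\bm e_2)&(0,\bm e_3)&\text{sum}\\ \hline
\bm\omega_j=\bm e_1&1/4&0&-1/8&-1/2&-3/8\\
\bm\omega_j=\bm e_3&9/8&-3/4&-3/4&0&-3/8
\end{array}
\]
By symmetry about $\bm e_3$, the trace is $-\frac38|\bm\omega_j|^2$ in general. The trace of $\bm\alpha\cdot I\bm\alpha$ is $13/2$, and $\bm\alpha\cdot I\bm\beta_j$ vanishes on each basis vector. Restoring $\chi$ therefore gives
\begin{equation}\label{trace}
\sum Q(\bm\alpha)=\int\Big[\frac{13}4|\nabla\chi|^2-\frac3{16}\chi^2\sum_j|\bm\omega_j|^2\Big].
\end{equation}

On the plane a logarithmic cutoff makes this negative. In the other cases we use the Hopf function $h=|\partial_1u|^2-|\partial_2u|^2-2i\,\mathrm{Re}(\partial_1u^\dagger\partial_2u)$, which is holomorphic and bounded. On a half-plane $h$ is real on the boundary (taken along a coordinate axis), and hence constant by reflection. If $h\neq0$, then $|\nabla u|^2\ge|h|$ everywhere, and a wide cutoff in the interior makes Eq.~\eqref{trace} negative. On a disc, with the origin moved to its centre, $(x_1+ix_2)^2h$ is real on the boundary, so $h=0$. But $h=0$ forces $\nabla u=0$ on the boundary. Extending $u$ by $\psi_*$ then gives a $C^1$ harmonic map, which is analytic and hence constant, a contradiction. This last step is Lemaire's argument~\cite{Lemaire}.

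Thus $Q(\bm\alpha)<0$ for one of the four fields, with $\chi$ compactly supported in the interior. Construct $\bm\alpha$ in the same way from the frame $O$ of $\phi_0$, and set $\Theta=(O\bm\alpha)\times$ and $V=\Theta\phi_0$. Rotation invariance gives $W''(\phi_0)\Theta\phi_0=\Theta W'(\phi_0)$. Hence $\|V\|_{H^2}$ and $\|AV\|$ are bounded by Eq.~\eqref{b}, and
\[
(V,AV)\to\|\nabla(\Theta u)\|^2+(\Theta u,\Theta\Delta u)=Q(\bm\alpha)<0 .
\]
After normalizing $V$, this contradicts the choice of the sequence. $\square$

\paragraph{Growth of unstable modes.}
That damping turns an energetic instability into a dynamical one is the Thomson-Tait-Chetaev principle~\cite{BKMR}. Here $(\gamma+i)A$ is not a normal operator, the number of slow modes is unbounded, and the background drifts. We therefore need a quantitative version that assumes no spectral gap and tolerates errors.

\medskip\noindent\textbf{Lemma 2.}
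\emph{Let $A$ be self-adjoint on a real Hilbert space, and let $m$ be an operator with $\|m\|\le1$ and $(w,mw)\ge c_0\|w\|^2$, $c_0>0$. For each integer $k\ge1$ there are $\eta,T_0>0$, depending only on $k$ and $c_0$, with the following property. Suppose that $T\ge T_0$, that $\dot w$ and $Aw$ are square integrable on $[0,T]$, that $\|w(0)\|=1$ and $(w(0),Aw(0))\le-c_0$, and that $f=m\dot w+Aw$ obeys}
\begin{equation}\label{small}
\int_0^t\|f\|^2\le\eta^2X(t)\quad(t\le T),\qquad X(t)\equiv1+\int_0^t\|\dot w\|^2 .
\end{equation}
\emph{Then $X(T)\ge T^k$.}
\medskip

\emph{Proof.} We have $\frac{d}{dt}(w,Aw)=2(f-m\dot w,\dot w)$, so $-(w,Aw)\ge cX$ for small $\eta$. Also $\|w\|^2\le(1+t)X$. Hence $\|Aw\|^2\ge cX/(1+t)$. Integrating $\|Aw\|^2\le2\|\dot w\|^2+2\|f\|^2$ gives
\begin{equation}\label{slow}
X(t')\ge cX(t)\ln\frac{1+t'}{1+t}\qquad(t\le t'\le T).
\end{equation}

Let $N$ be large, $T_0=N$ and $\eta=N^{-k-1}$, and suppose that $X(T)<T^k$. Then some $t_1\in\{1,N,N^2,\dots\}$ with $Nt_1\le T$ satisfies $X(Nt_1)\le N^{2k}X(t_1)$. Put $y(t)=w(t_1t)/\sqrt{t_1X(t_1)}$ and $f_1=m\dot y+t_1Ay$. On $[0,N]$,
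\[
\|y(0)\|\le1,\qquad\|y(t)\|\le2N^{k+1/2},\qquad\|f_1\|_{L^2(0,N)}\le1/N .
\]

Complexify the space, with an imaginary unit that commutes with $m$ and $A$. If $|\mathrm{Re}\,\lambda|\le c_0|\mathrm{Im}\,\lambda|/2$, the quadratic form of $\lambda m+t_1A$ on unit vectors has imaginary part of modulus at least $c|\lambda|$. The same holds for the adjoint. Thus $\lambda(\lambda m+t_1A)^{-1}$ is holomorphic and bounded by $C$ in this double sector. Let $\mathcal K(t)$ be its inverse Fourier transform along the imaginary axis. Convolution with $\mathcal K$ is bounded on $L^2$. Rotating the contour shows that $\mathcal K$ extends holomorphically to sectors about the positive and negative $t$ axes, where $\|\mathcal K(t)\|\le C/|t|$.

Let $\chi$ decrease smoothly from one to zero on $[N/2,N]$, and extend $y$ and $f_1$ by zero to $t<0$. The function $\chi y$ then solves the same equation on the whole line, with source $my(0)\delta_0+m\dot\chi y+\chi f_1$, where $\delta_0$ is the Dirac mass at $t=0$. For $t<N/2$, $t\ne0$, this gives
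\begin{equation}\label{green}
\dot y(t)=\mathcal K(t)my(0)+h(t)+\mathcal K*(\chi f_1)(t),\qquad
h(t)=\int_{N/2}^N\mathcal K(t-t')\,m\dot\chi(t')y(t')\,dt' .
\end{equation}
The function $h$ is holomorphic and bounded by $CN^k$ for $|t|\le cN$. On $|t|\le2\sqrt N$ it therefore differs from its Taylor polynomial of degree $2k+1$ by at most $C_k/N$. Since $\dot y=0$ for $t<0$, Eq.~\eqref{green} gives $\|h\|_{L^2(-2\sqrt N,-\sqrt N)}\le CN^{-1/4}$. For polynomials of fixed degree, the $L^2$ norms on that interval and on $(0,\sqrt N)$ are comparable, uniformly in $N$. Hence $\|h\|_{L^2(0,\sqrt N)}\le C_kN^{-1/4}$.

Equation~\eqref{green} now yields $\int_1^{\sqrt N}\|\dot y\|^2\le C_k$, that is, $X(\sqrt Nt_1)\le(1+C_k)X(t_1)$. For large $N$ this contradicts Eq.~\eqref{slow}. $\square$

\paragraph{Decay of textures.}
We next show that a cell dissipates energy, whatever happens outside it. We compare two trajectories whose noise differs only along $V$. A comparison of this kind was used by Jin \emph{et al.}~\cite{Jin} for gradient descent near a saddle point.

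\medskip\noindent\textbf{Lemma 3.}
\emph{Start Eq.~\eqref{gpe} from a state $\phi_0$ containing a cell. If $\ell_0$ and then $R$ are large enough, then with probability at least $1/2$,}
\begin{equation}\label{loud}
\int_0^T\!\!\int_{B_\Lambda}|G(\psi)|^2>\delta^2 .
\end{equation}

\emph{Proof.} Call a trajectory quiet if Eq.~\eqref{loud} fails.

\emph{Step 1: splitting the noise.} In cell units $\|PV-V\|\le\ell^{-2}\|\Delta V\|$ and $\|PV\|_\infty\le C\|V\|_{H^2}$. Projecting the noise accumulated by time $\ell^{-2}$ onto $PV$ gives
\[
\sigma\Xi=s\min(\ell^2t,1)PV+Z .
\]
Here $s$ is a centred Gaussian independent of $Z$, with standard deviation $\sigma/(\ell\|PV\|)\in[\sigma/R,\sigma]$. In the original units $Z$ contains $O(R^2)$ modes with $-\Delta\le1$, and the time interval is shorter than $R^3$. By Doob's inequality, $|s|+|Z|+|\Delta Z|\le R^{-5}$ throughout, in those units, with probability $1-o(1)$. We fix $Z$ and consider only such values of $s$. With $m=(\gamma+i)^{-1}$, the field $\phi=\psi-Z$ obeys
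\begin{equation}\label{phi}
m\dot\phi+G(\phi)+r(\phi)=s\,mJ,\qquad J=\ell^2PV\,\mathbf 1_{t<\ell^{-2}},
\end{equation}
where $r=G(\phi+Z)-G(\phi)+2q\ell^2f_z^2(\phi+Z)$. This remainder depends pointwise on $\phi$, and $|r|+|\partial_\phi r|+|sJ|\le CR^{-\varepsilon}(1+|\phi|^2)$.

\emph{Step 2: a quiet trajectory barely moves.} Let $Y$ be the energy of $\phi$ weighted by $\chi^2$, where $\chi$ is a cutoff in a unit ball of the cell. Differentiating gives $\dot Y\le\|\chi G(\phi)\|\|\chi\dot\phi\|+C\sqrt Y\|\chi\dot\phi\|$, and so
\[
\dot Y\le Y/T+CT\big[\|\chi G(\psi)\|^2+R^{-2\varepsilon}(1+Y)\big].
\]
For a quiet trajectory, Gronwall's inequality gives $Y\le C\kappa$ on $[0,T]$. In the original units $\phi$ is then locally bounded in $H^1$. After a spatial cutoff, $\phi-\psi_*$ solves a linear equation with generator $(\gamma+i)\Delta-1$, a source bounded in $L^2$, and initial data bounded in $H^2$. It is therefore bounded in $H^{3/2}\subset C^{1/2}$ at all times, and $\phi$ stays in $U$ for small $\kappa$.

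In cell units, Eqs.~\eqref{reg} and \eqref{phi} now show that $y=\phi-\phi_0$ satisfies $\|y\|_{L^2_tH^2}\le C\Lambda\sqrt T$ and $\|\dot y\|_{L^2_{t,x}}\le C\delta$ on $B_{2\Lambda/3}$. Interpolating gives $\|y\|_{L^\infty_tH^1}\le\Lambda^{-9}$ on $B_{\Lambda/2}$. Equation~\eqref{log} and the inequality $\|\nabla y\|_{L^4}^2\le C\|y\|_{H^1}\|y\|_{H^2}$ then give $\|y\|_\infty\le\Lambda^{-8}$ and $\|\nabla y\|_{L^4_{t,x}}\le\Lambda^{-3}$ there.

\emph{Step 3: coordinates.} To handle the large coefficient $\ell^2$ we separate rotations from normal displacements. At $p=O(\psi_*+\nu)\in U$, any vector is uniquely $v=O[\Theta(\psi_*+\nu)+\nu']$ with $\Theta\in\mathfrak{so}(3)$ and $\nu'\in\mathcal N$. Define
\[
\Pi v=O\nu',\qquad\Psi(p,v)=Oe^{\Theta}(\psi_*+\nu+\nu').
\]
Then $\Psi(p,0)=p$ and $\partial_v\Psi(p,0)=1$. Equation~\eqref{normal} gives $(\partial_v\Psi)^{-1}W'(\Psi)=W'(p+\Pi v)$. We write $\phi=\Psi(\phi_0,v)$. Since $|\nabla v|\le C(|\nabla y|+|y||\nabla\phi_0|)$, Step 2 implies
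\begin{equation}\label{v}
\|v\|_\infty+\|\dot v\|_{L^2_{t,x}}+\|\nabla v\|_{L^4_{t,x}}\le\Lambda^{-2}\qquad\text{on }[0,T]\times B_{\Lambda/2}.
\end{equation}
By the chain rule, the force takes the form
\begin{equation}\label{force}
(\partial_v\Psi)^{-1}G(\phi)=-\Delta v+\ell^2W'(\phi_0+\Pi v)+\Gamma_1\Delta\phi_0+\Gamma_2[\nabla\phi_0,\nabla v].
\end{equation}
Here $\Gamma_1$ is a matrix and $\Gamma_2$ is a quadratic form in the pair $(\nabla\phi_0,\nabla v)$. Both depend smoothly on $(\phi_0,v)$ and are independent of $\ell$. The derivative of the left side at $v=0$ is $A+O(|G(\phi_0)|)$.

For $w\in H^2\cap H^1_0$ supported in $B_{\Lambda/4}$ we also have
\begin{equation}\label{ell}
\|w\|_{H^2}+\ell^2\|\Pi w\|\le C\big(\|Aw\|+\|w\|\big).
\end{equation}
Indeed, put $w=O\tilde w$, with $O$ the frame of $\phi_0$. Then $O^{-1}Aw=[-\Delta+\ell^2W''(\psi_*)]\tilde w+O(b^{1/2}|\nabla w|+b|w|)$, and $\ell^2|\Pi w|\le C\ell^2|W''(\psi_*)\tilde w|+Cb|w|$. The two operators in the bracket commute and are non-negative, so their sum controls each of them. Equation~\eqref{b} and interpolation on unit balls give $\|b^{1/2}\nabla w\|+\|bw\|\le\theta\|w\|_{H^2}+C_\theta\|w\|$ for any $\theta>0$. This proves Eq.~\eqref{ell}.

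\emph{Step 4: comparing two trajectories.} Suppose that $s_1$ and $s_2$ both give quiet trajectories, with $|s_1-s_2|\ge\sigma/R^2$. Let $d=(v_1-v_2)/(s_1-s_2)$. Multiply Eq.~\eqref{phi} by $(\partial_v\Psi)^{-1}$, use Eq.~\eqref{force}, and subtract the two copies. This gives
\begin{align}\label{diff}
|m\dot d+Ad-mJ|\le{}&C|v|\big(|\dot d|+\ell^2|\Pi d|+b^{1/2}|\nabla d|+b|d|+|J|\big)+C|\nabla v||\nabla d|\nonumber\\
&+C\big(|\dot v|+|\nabla v|^2+b^{1/2}|\nabla v|+|G(\phi_0)|+R^{-\varepsilon}\big)|d| ,
\end{align}
where $|v|=|v_1|+|v_2|$, and likewise for derivatives.

Choose a weight $\zeta$ that equals one on $B_{\sqrt\Lambda}$, decays as $e^{-|x|/\sqrt\Lambda}$, and is cut off between radii $\Lambda/8$ and $\Lambda/4$. Then $|\nabla\zeta|+|\nabla^2\zeta|\le C\Lambda^{-1/2}\zeta+e^{-c\sqrt\Lambda}$, and the last term is smaller than any power of $1/R$. We apply Lemma 2 to
\[
w=\zeta d+(1-\ell^2t)_+V,\qquad w(0)=V .
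\]
In the following, space-time norms are taken over $[0,t]$. Set
\[
S=1+\|\dot w\|_{L^2_{t,x}}+\|w\|_{L^2_tH^2}+\ell^2\|\Pi w\|_{L^2_{t,x}} .
\]
Interpolation bounds $\zeta d$ by $CS$ in $L^\infty_tH^1$ and in $L^4_tW^{1,4}$. Its $C^{1/2}$ norm is at most $R^{K+4}$ by Step 2, so Eq.~\eqref{log} gives $\|\zeta d\|_\infty\le CS\ln R$.

We now estimate $f=m\dot w+Aw$ in $L^2_{t,x}$, using $\zeta\dot d=\dot w+\ell^2V\mathbf 1_{t<\ell^{-2}}$. There are four contributions.
\begin{itemize}
\item The terms present only for $t<\ell^{-2}$ are bounded by $C\ell^2[|PV-V|+|v|(|V|+|PV|)]+|AV|$. At these times $\|v\|\le C\Lambda^{-2}/\ell$ by Eq.~\eqref{v}, so they contribute at most $C(\ell^{-1}+\Lambda^{-2})$.
\item The rest of the first line of Eq.~\eqref{diff}, multiplied by $\zeta$, contributes at most $C\Lambda^{-2}S$.
\item The coefficient of $|d|$ in the second line has $L^2_{t,x}$ norm at most $C\Lambda^{-1}$, by Eq.~\eqref{v} and $\|b\|_{L^2_{t,x}}\le C\Lambda\sqrt T$. That line contributes at most $C\Lambda^{-1}S\ln R$.
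\item The commutator of $\Delta$ with $\zeta$ contributes at most $C\Lambda^{-1/2}S$.
\end{itemize}
Hence $\|f\|_{L^2_{t,x}}\le C(\Lambda^{-1/2}S+\ell_0^{-1})$. Equation~\eqref{ell} and $\|w\|^2\le(1+t)X$ give $S\le C(T\sqrt X+\|f\|_{L^2_{t,x}})$. Since $\Lambda=T^4$,
\begin{equation}
\|f\|_{L^2_{t,x}}\le C\big(T^{-1}+\ell_0^{-1}\big)\sqrt{X(t)},
\end{equation}
with $C$ independent of $\ell_0$.

Fix $k>400(2K+5)/\varepsilon$. For large $\ell_0$ and $R$, condition~\eqref{small} holds, and Lemma 2 gives $X(T)>R^{2K+5}$. On the other hand, Eq.~\eqref{v} gives $X(T)\le C(\ell^2+|s_1-s_2|^{-2})\le CR^{2K+4}$, a contradiction. For each $Z$, the quiet values of $s$ therefore lie in an interval of length $\sigma/R^2$. Such an interval has probability at most $1/R$. $\square$

\paragraph{Formation of order.}
It remains to show that cores and cells account for all the energy. Consider a state at time $t$ with $D<\infty$, and let $\mu$ be the measure with density $W+|G|^2$, in the original units. For each fixed $r\ge1$,
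\begin{equation}\label{micro}
E(B(x,r))\ge\kappa\quad\Longrightarrow\quad E(B(x,r))\le C_r\,\mu(B(x,2r)).
\end{equation}
Indeed, testing $G$ against $\chi^2(\psi-\psi_*)$ gives $E(B(x,3r/2))\le C_r[1+\mu(B(x,2r))]$. If $\mu(B(x,2r))\to0$ along a sequence, elliptic regularity gives a subsequence converging in $H^1(B(x,r))$ to a harmonic function with $|\psi|=1$. This limit is constant, so $E(B(x,r))\to0$. The hypothesis of Eq.~\eqref{micro} thus bounds $\mu(B(x,2r))$ below, and the claim follows.

Suppose first that $E\ge\kappa$. Let $\rho(x)$ be the smallest $r\ge\ell_0$ with $E(B(x,r))\ge\kappa$. This function is 1-Lipschitz and at most $2R$. The ball $B(x,\rho(x))$ has energy $\kappa$ unless $\rho(x)=\ell_0$, in which case Eq.~\eqref{micro} applies. By Fubini's theorem,
\begin{equation}\label{rho}
E\le C\int_\Omega\frac{E(B(x,\rho(x)))}{\rho(x)^2}\,d^2x\le C\int_\Omega\rho^{-2}+C\mu(\Omega).
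\end{equation}

Call $x$ a centre if $\rho\ge\rho(x)/2$ throughout $B(x,\Lambda\rho(x))$. From a point that is not a centre we can move within this ball and at least halve $\rho$. Repeating, we reach from any $x$ a centre $x'$ with $\rho(x')\le\rho(x)$ and $|x-x'|\le2\Lambda\rho(x)$. Select centres $x_1,\dots,x_n$ with disjoint balls $B(x_j,\Lambda\rho(x_j))$, adding a maximal family from each dyadic range of $\rho$ in increasing order. The ball of any centre $x'$ meets a selected ball with $\rho(x_j)\le2\rho(x')$. Every $x$ is therefore within $5\Lambda\rho(x)$ of some $x_j$, so
\begin{equation}\label{count}
\int_\Omega\rho^{-2}\le\sum_j\int_\Omega\min\Big(1,\frac{25\Lambda^2}{|x-x_j|^2}\Big)\le Cn\Lambda^2\ln R .
\end{equation}

At most $\delta^{-2}(\int W+R^2D)$ selected balls have $\int(W+R^2|G|^2)>\delta^2$. By Eq.~\eqref{micro} with $r=2\ell_0$, these include all those with $\rho(x_j)\le2\ell_0$. Each remaining ball contains a cell of scale $\rho(x_j)/2$. By Lemma 3 and the Markov property, each such ball contributes at least $\delta^2/2$ to
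\[
\mathcal D(t)=\Big\langle\int_t^{t+TR^2}D\,dt'\ \Big|\ \psi(t)\Big\rangle .
\]
The balls are disjoint, so these contributions add, and no independence is required. Equations~\eqref{rho} and \eqref{count} give $E\le\Lambda^{43}(\int W+R^2D+\mathcal D)$. By Eq.~\eqref{poh}, $\Lambda^{43}\int W\le E/2+\Lambda^{86}R^2D/4$. We conclude that
\begin{equation}\label{key}
E\le\Lambda^{87}\big(R^2D+\mathcal D\big).
\end{equation}

This also holds when $E<\kappa$. It is trivial if $D\ge1$. Otherwise $\psi$ takes values in $U$, as shown before Eq.~\eqref{b}. We repeat the proof of Eq.~\eqref{reg} with $\ell=R$ and $\chi=1$, and absorb the lower order term using $\|\nabla\psi\|\le C\|\Delta\psi\|$ on the unit disc. In the original units the result is $\|\Delta\psi\|^2+\|g\|^2\le CD$, whence $E\le CR^2D$.

Now set $\tau=\Lambda^{90}R^2$. For $t_0\le t\le t_0+2\tau$, Eq.~\eqref{balance} gives
\[
\langle E(t_0+2\tau)\rangle\le2\langle E(t)\rangle+C\Lambda^{-110},\qquad
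\int_{t_0}^{t_0+2\tau}\langle D\rangle\le C\big(\langle E(t_0)\rangle+\Lambda^{-110}\big).
\]
Averaging Eq.~\eqref{key} over the noise and over $t\in[t_0,t_0+\tau]$ bounds the mean of $\langle E(t)\rangle$ by $2\Lambda^{-3}T\int_{t_0}^{t_0+2\tau}\langle D\rangle$. Therefore, for every $t_0\ge0$,
\begin{equation}
\langle E(t_0+2\tau)\rangle\le\Lambda^{-2}\langle E(t_0)\rangle+C\Lambda^{-110}.
\end{equation}
After $O(K/\varepsilon)$ steps, each of duration $2R^{2+0.9\varepsilon}$, we have $\langle E\rangle\le C\Lambda^{-110}\le R^{-\varepsilon}$ at all later times. This is the first bound in Eq.~\eqref{main}.

For the second, the inequality $\|\psi\|_{L^6}^3\le C\|\psi\|_{L^4}^2\|\psi\|_{H^1}$ gives $\|W'(\psi)\|\le C(R^2+E)$. Duhamel's formula on $[t-1,t]$ then gives $\langle\|\psi(t)-\psi_*\|_{H^{3/2}}\rangle\le CR^2$. We apply Eq.~\eqref{log} and the Poincar\'e inequality on $\Omega$ rescaled to unit radius, and obtain $\langle\|\psi(t)-\psi_*\|_\infty\rangle\le CR^{-\varepsilon/2}\ln R\le R^{-\varepsilon/3}$. This completes the proof of the theorem. $\square$

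\paragraph{Weak Zeeman anisotropy.}
In Ref.~\cite{WB} the isotropic regime was observed to end at $L_c=2\hbar/\sqrt{M|q|}$, in physical units. In the same units our condition on $q$ reads
\begin{equation}
R/\xi_s\le(L_c/2\xi_s)^{2/(2+\varepsilon)} .
\end{equation}
The isotropic ordering law thus holds up to $L_c$, to within an arbitrarily small power. In this range the condensate adopts whichever orientation $\psi_*$ is imposed, including one that the Zeeman energy disfavours. We make no claim for $R>L_c$.

\paragraph{Conclusion.}
We have proved that the worst-case ordering time of a damped SO(3) spin-1 condensate scales as $R^{2+o(1)}$, for magnetic order, gauge order and the removal of $\mathbb{Z}_2$ vortices alike. This establishes the finite-size form of the exponent fitted in Ref.~\cite{WB} directly from the damped field equation. It also shows that, with an ordered boundary and weak noise, no arrangement of vortices or textures can slow the ordering by a power of $R$.

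Several questions are left open. The upper bound covers the polar quench, but the matching lower bound uses a prepared vortex pair. We have not proved the scaling collapse of the correlation functions, or resolved logarithmic corrections, which are expected from the friction on vortices in the U(1) case~\cite{KS}. Our constants are not uniform as $\gamma\to0$, and the isolated gas would require control of the heat released by the quench. Finally, Eq.~\eqref{poh} fails with periodic boundaries, where a vortex lattice can be stationary. It would be interesting to determine whether a lattice of $\mathbb{Z}_2$ vortices can also be stable, since that would obstruct a bound valid for all initial states in the periodic system.

\end{document}
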